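\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\val}{val}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}

\title{Thurston maps of maximal combinatorial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the expanding Thurston maps whose combinatorial expansion factor is the square root of the degree. Besides Latt\`es maps and their sheared relatives, there is a third family, with hyperbolic orbifold. We find the growth of the crossing number $D_n$ in each family and obtain the optimal form of Yin's characterization of Latt\`es maps.
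\end{abstract}

\maketitle
\tableofcontents

\section{Background}
\noindent
Let $f\colon\S^2\to\S^2$ be an orientation-preserving branched covering of degree $d\ge2$. The forward orbits of its critical values form the postcritical set $\post(f)$. If this set is finite, $f$ is a \emph{Thurston map}. Postcritically finite rational maps are examples, and Thurston's theorem \cite{DH93} decides which Thurston maps are equivalent to them.

Draw a Jordan curve $\mathcal C$ through $\post(f)$. Its preimage under $f^n$ cuts the sphere into $2d^n$ pieces, the \emph{$n$-tiles}. The map is \emph{expanding} if their diameters tend to zero uniformly. Bonk and Meyer \cite{BM17} measure the expansion by the least number $D_n$ of $n$-tiles in a connected set joining opposite sides of $\mathcal C$, and by the \emph{combinatorial expansion factor}
\[\Lambda_0(f)=\lim_{n\to\infty}D_n^{1/n}.\]
This number is the supremum of the expansion factors of the visual metrics of $f$. One always has $D_n\le Cd^{n/2}$, so $\Lambda_0(f)\le\sqrt d$ (see \cite{Yin} and \cite[Chapter 20]{BM17}).

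The bound is attained by \emph{Latt\`es maps}, the quotients of holomorphic endomorphisms of complex tori. These maps are exceptional in several respects. For example, Zdunik \cite{Zdu} showed that no other rational map has an absolutely continuous measure of maximal entropy. Yin \cite{Yin} found a combinatorial characterization: an expanding Thurston map without periodic critical points is topologically conjugate to a Latt\`es map exactly when
\begin{equation}\label{yin}
D_n\ge c\,d^{n/2}\quad\text{for some $c>0$ and all $n$.}
\end{equation}
Her proof builds a visual metric with expansion factor $\sqrt d$ and then applies quasisymmetric uniformization. An account is given in \cite[Chapter 20]{BM17}.

One cannot replace \eqref{yin} by $\Lambda_0(f)=\sqrt d$. Allowing real affine torus maps gives the larger class of \emph{Latt\`es-type maps}. If the linear part is a Jordan block, then $\Lambda_0=\sqrt d$, although the map is not conjugate to a rational map (see \cite[Chapter 16]{BM17} and \cite{HP14}). For these maps the conformal dimension is $2$ and is not attained. Ha\"issinsky and Pilgrim \cite{HP14} classified the maps for which it is attained, and Nekrashevych \cite{Nek} has recently studied when it equals the infimal dimension of visual metrics. We know of no earlier classification of the maps with $\Lambda_0=\sqrt d$, and of no rigidity theorem that tolerates an unbounded loss in \eqref{yin}.

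\section{Summary of Results}
\noindent
One might expect that $\Lambda_0(f)=\sqrt d$ forces $f$ to be of Latt\`es type. This is false, and the exceptions can be described completely.

We call a Thurston map of degree $k^2$ \emph{striped} if, roughly, its postcritical set lies on two disjoint trees that it stretches by the factor $k$, and the annulus between the trees pulls back to $k$ parallel annuli (see Definition~\ref{striped}). Consecutive annuli are separated by a graph with one cycle. The number $\theta\in(0,1]$ is the least proportion of the length of such a graph that lies on its cycle.

We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded above and below by positive constants. Our main result is the following (see Theorem~\ref{main}). It makes no assumption on periodic critical points.

\begin{thm}\label{main0}
Let $f$ be an expanding Thurston map of degree $d$. Exactly one of the following holds.
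\begin{enumerate}
\item[(I)] The map $f$ is topologically conjugate to a Latt\`es map. In this case $D_n\asymp d^{n/2}$.
\item[(II)] The map $f$ is of Latt\`es type, and its linear part is not diagonalizable over $\C$. In this case $D_n\asymp d^{n/2}/n$.
\item[(III)] The map $f$ has a hyperbolic orbifold and is Thurston equivalent to a striped map. In this case $\theta<1$ and, with $\kappa=\log d\cdot\log(1/\theta)$,
\[c\,n^{-1/2}\ \le\ \frac{D_n}{d^{n/2}\,e^{-\sqrt{\kappa n}}}\ \le\ C\,n^{3/2}\qquad(n\ge1).\]
\item[(IV)] $\Lambda_0(f)<\sqrt d$.
\end{enumerate}
All four cases occur. In the first three, $\Lambda_0(f)=\sqrt d$ and $f$ has no periodic critical points.
\end{thm}

Thus $\log(d^{n/2}/D_n)$ is bounded, or has order $\log n$, $\sqrt n$ or $n$. In case (III) we obtain the exact coefficient of $\sqrt n$, but we do not determine the remaining power of $n$.

\begin{cor}\label{cor1}
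An expanding Thurston map $f$ of degree $d$ is topologically conjugate to a Latt\`es map if and only if
\[\limsup_{n\to\infty}\frac{nD_n}{d^{n/2}}=\infty.\]
If $d$ is not a perfect square, this is equivalent to $\Lambda_0(f)=\sqrt d$.
\end{cor}

Compared with Yin's theorem, the hypothesis on critical points is gone, a lower bound is needed only along a subsequence, and it may be weaker by any factor $o(n)$. Case (II) shows that $o(n)$ cannot be replaced by $O(n)$. The next threshold is also sharp.

\begin{cor}\label{cor2}
If an expanding Thurston map satisfies $D_n\ge d^{n/2}e^{-o(\sqrt n)}$ along a subsequence, then it is of Latt\`es type. On the other hand, for every $\epsilon>0$ there is an expanding Thurston map with hyperbolic orbifold such that $D_n\ge d^{n/2}e^{-\epsilon\sqrt n}$ for all large $n$.
\end{cor}

The proof does not construct an extremal visual metric, since none exists in cases (II) and (III). We use Thurston's theorem instead. If $f$ is equivalent to a rational map that is not a Latt\`es map, Zdunik's theorem leads to an exponential loss in $D_n$ (Proposition~\ref{rational}). If $f$ is obstructed and $\Lambda_0=\sqrt d$, a count of preimages reduces the obstruction to one curve. The dynamics on its two sides then produces the two trees (Proposition~\ref{structure}).

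The term $\sqrt n$ has the following source. When $\theta<1$, a path can save a factor $\theta$ by following a short cycle. Reaching that cycle requires a transversal move, which enjoys no saving. After $i$ savings the move is affordable only if the next cycle lies about $i$ levels deeper. So $n$ levels allow about $\sqrt n$ savings. Section~\ref{upper} constructs such paths, and Section~\ref{lower} proves that no path does essentially better.

Several tools come from earlier work. Thurston matrices with a variable exponent were used by Ha\"issinsky and Pilgrim \cite{HP08}, and cutting a map along a multicurve is developed in \cite{Pil}. Comparing levels through Lipschitz maps homotopic to the identity follows D.~Thurston \cite{Thu}. The Hubbard tree step is the familiar fact that maximal core entropy singles out Chebyshev polynomials. Striped maps resemble the folding maps of \cite{CPT}. Our example is a surgery on a Latt\`es pillow, as are the flapped pillows of \cite{BHI}, but it leaves the degree unchanged.

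\section{Expanding Thurston Maps and Their Models}
\noindent
Let $f$ be an expanding Thurston map of degree $d$, and put $P=\post(f)$. Then $\#P\ge3$. Fix a Jordan curve $\mathcal C\supset P$. The \emph{$n$-tiles} are the closures of the components of $\S^2\setminus f^{-n}(\mathcal C)$, and the \emph{$n$-vertices} are the points of $f^{-n}(P)$. The set $P$ cuts $\mathcal C$ into closed arcs. A set \emph{joins opposite sides} of $\mathcal C$ if it meets two disjoint arcs or, when $\#P=3$, all three arcs. The number $D_n$ is the least number of $n$-tiles whose union is connected and joins opposite sides.

We use the following facts from \cite[Chapters 5, 8, 11 and 16]{BM17}. The letters $c$ and $C$ denote positive constants independent of $n$.
\begin{enumerate}
\item[(F1)] There are a metric $\varrho$ inducing the topology of $\S^2$ and a number $\Lambda>1$ such that $n$-tiles have diameter at most $C\Lambda^{-n}$.
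\item[(F2)] Each $n$-vertex $v$ has an open neighborhood, its \emph{$n$-flower}, contained in the union of the $n$-tiles that contain $v$. The $0$-flowers cover $\S^2$. A connected set that $f^n$ maps into a $0$-flower lies in an $n$-flower.
\item[(F3)] If $j\le n$, a connected union of $n$-tiles that meets two disjoint $j$-tiles consists of at least $D_{n-j}$ tiles.
\item[(F4)] We have $D_{n+1}\asymp D_n$, and changing $\mathcal C$ changes $D_n$ by a bounded factor. The limit $\Lambda_0(f)$ exists and exceeds $1$, and $\Lambda_0(f^r)=\Lambda_0(f)^r$.
\item[(F5)] Thurston equivalent expanding maps are topologically conjugate.
\end{enumerate}

The orbifold of $f$ is given by the least function $\nu_f\colon\S^2\to\{1,2,\dots,\infty\}$ such that $\deg_f(z)\nu_f(z)$ divides $\nu_f(f(z))$ for all $z$. Its Euler characteristic $2-\sum_z(1-1/\nu_f(z))$ is never positive. The orbifold is \emph{parabolic} if this number vanishes and \emph{hyperbolic} otherwise. It is unchanged by iteration and by Thurston equivalence. When $\#P\ge4$, the only parabolic signature is $(2,2,2,2)$.

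A \emph{model} of $f$ is a map $g=f\circ h_1$, where $h_1$ is a homeomorphism isotopic to the identity relative to $P$. The maps \emph{Thurston equivalent} to $f$ are the conjugates of its models. A model need not be expanding, so we need a way to estimate $D_n$ from it.

Lifting isotopies, as in the proof of \cite[Theorem 11.1]{BM17}, gives homeomorphisms $h_n$ with $h_0=\mathrm{id}$, and isotopies $I^n$ from $h_n$ to $h_{n+1}$ relative to $P$, such that
\[f^n\circ h_n=g^n,\qquad f^n\circ I^n_t=I^0_t\circ g^n.\]
In particular, $g^r$ is a model of $f^r$.

For a path $\alpha$, let $|\alpha|_n$ be the least number of consecutive pieces into which $\alpha$ can be cut so that $g^n$ maps each piece into a $0$-flower. Call $\alpha$ \emph{large} if no open Jordan domain that contains at most one point of $P$ contains $\alpha$. A path through two points of $P$ is large. So is a Jordan curve in $\S^2\setminus P$ with at least two points of $P$ on each side.

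\begin{lem}\label{transfer}
\begin{enumerate}
\item[(a)] The maps $h_n$ converge uniformly to a map $h$, and $\varrho(h_n(z),h(z))\le C\Lambda^{-n}$. Every path satisfies $\diam_\varrho h(\alpha)\le C\Lambda^{-n}|\alpha|_n$.
\item[(b)] Every large path satisfies $D_n\le C|\alpha|_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Each track of $I^0$ can be cut into a bounded number of pieces lying in $0$-flowers. By (F2), each track of $I^n$ can be cut into the same number of pieces lying in $n$-flowers. Hence $\varrho(h_n(z),h_{n+1}(z))\le C\Lambda^{-n}$. Likewise $h_n\circ\alpha$ consists of $|\alpha|_n$ pieces lying in $n$-flowers. This proves (a).

If $\alpha$ is large, so is $h_n\circ\alpha$, because $h_n$ fixes $P$. The diameters of large paths have a positive lower bound. Thus there is a $j$, independent of $n$ and $\alpha$, such that two points of $h_n\circ\alpha$ lie in disjoint $j$-tiles. Any two points of an $n$-flower lie in the union of two intersecting $n$-tiles. Our two points are therefore joined by a connected union of at most $2|\alpha|_n$ tiles of level $n$. Now (F3) and (F4) give (b).
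\end{proof}

\section{Striped Maps}
\noindent
In this section we define striped maps, give examples, and introduce flat coordinates.

\begin{de}\label{striped}
Let $k\ge2$. A Thurston map $g$ of degree $k^2$ is \emph{striped} if there are disjoint finite trees $T_0,T_1\subset\S^2$, each containing at least two postcritical points, such that $T=T_0\cup T_1$ and $A=\S^2\setminus T$ have the following properties.
\begin{enumerate}
\item[(S1)] We have $\post(g)\subset T$, and $T_0$ and $T_1$ are components of $g^{-1}(T)$.
\item[(S2)] The set $g^{-1}(A)$ has $k$ components. Each separates $T_0$ from $T_1$ and covers $A$ with degree $k$.
\item[(S3)] The trees carry path metrics, each of total length $1/2$, such that $g$ multiplies the length of every path in $T$ by $k$.
\end{enumerate}
\end{de}

By induction, $g^{-n}(A)$ consists of $k^n$ nested annuli, the \emph{$n$-stripes}, each covering $A$ with degree $k^n$. The set $g^{-n}(T)$ consists of $T_0$, $T_1$, and $k^n-1$ further components, the \emph{$n$-walls}. A wall is a connected finite graph with two complementary regions. It therefore consists of one cycle, possibly with trees attached.

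For a path $\alpha$ in $g^{-n}(T)$, let $\ell_n(\alpha)$ be the length of $g^n\circ\alpha$. Define
\[\theta=\frac1k\min\{\ell_1(\sigma):\sigma\text{ is the cycle of a $1$-wall}\}.\]
Valences in the graphs $g^{-n}(T)$ and $T$ are related by
\begin{equation}\label{valence}
\val_{g^{-n}(T)}(z)=\deg_{g^n}(z)\,\val_T(g^n(z)).
\end{equation}
For $z\in T$ the left side equals $\val_T(z)$.

\begin{lem}\label{walls}
Let $g$ be striped.
\begin{enumerate}
\item[(a)] Every $n$-wall has total $\ell_n$-length $k^n$, and its cycle has $\ell_n$-length at least $\theta k^n$. In particular $0<\theta\le1$.
\item[(b)] The map $g$ has no periodic critical points.
\item[(c)] If $g$ has a hyperbolic orbifold, then $\theta<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A circuit around one of the trees has length $1$, so each side of an $n$-stripe has length $k^n$. The two sides that run along an $n$-wall $Y$ cover it twice. This gives the total length.

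For the cycle we use induction on $n$. If $g(Y)\subset T$, then $Y$ is a $1$-wall, and $\ell_n=k^{n-1}\ell_1$ on $Y$ by (S3). Otherwise $g(Y)$ is an $(n-1)$-wall, and the cycle of $Y$ covers the cycle of $g(Y)$ with degree $k$. The bound follows in both cases.

(b) A periodic critical point would lie in $T$. But \eqref{valence} shows that $\deg_{g^n}(z)=1$ whenever $g^n(z)=z\in T$.

(c) Suppose $\theta=1$. By (a), all $2$-walls are Jordan curves. There are at least three of them, and $g^2$ maps consecutive ones onto different trees. By \eqref{valence}, no point of $T$ has valence above $2$, so $T_0$ and $T_1$ are arcs. Put $\nu=2$ at their four endpoints and $\nu=1$ elsewhere. Then \eqref{valence} gives $\deg_{g^2}(z)\nu(z)=\nu(g^2(z))$ for all $z$. Hence $\nu_g=\nu_{g^2}$ divides $\nu$, and the Euler characteristic of the orbifold is at least $0$.
\end{proof}

\begin{eg}\label{slit}
Let $k\ge4$. The quotient of $\R^2$ by the maps $u\mapsto\pm u+w$, $w\in2\Z^2$, is a square pillow with front face $[0,1]^2$. Multiplication by $k$ induces a Latt\`es map $\mathcal L$ of the pillow. Its $1$-tiles are $2k^2$ squares of side $1/k$.

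Cut the front face along the segment $[1/k,3/k]\times\{1/k\}$. Close the hole by folding each of the two lips onto itself about its midpoint. The result is again a sphere. Since
\[\mathcal L(2/k+t,1/k)=\mathcal L(2/k-t,1/k),\]
the map $\mathcal L$ induces a branched covering of degree $k^2$ from the new sphere to the pillow. The two ends of the cut have merged into a point of local degree $4$. The midpoint has split into two points of local degree $1$.

Identify the new sphere with the pillow by a homeomorphism that is the identity outside a small neighborhood of the cut. We obtain a Thurston map $g_k$ whose postcritical set consists of the four corners. Its orbifold is hyperbolic because of the point of local degree $4$.

The map $g_k$ is striped, with $T_0$ and $T_1$ the bottom and top sides. One wall is a cycle of $2k-2$ edges with two further edges attached, and the other walls are circles. Thus $\theta=1-1/k$.

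The common boundary of the two faces is invariant under $g_k$, and no $1$-tile joins opposite sides of it. A Thurston map with such a curve through its postcritical set is Thurston equivalent to an expanding one \cite[Chapter 14]{BM17}. We denote this expanding map by $f_k$.
\end{eg}

We return to a general striped map. Cutting $\S^2$ along $T$ gives a closed annulus. Identify its universal cover with the strip $\Sigma=\R\times[0,1]$, with coordinates $(x,y)$ and deck translation $u\mapsto u+(1,0)$. We do this so that the projection $\Pi\colon\Sigma\to\S^2$ carries $\R\times\{i\}$ around $T_i$ at unit speed.

For $W\ge1$, the norm $|dx|+W|dy|$ induces a path metric on $\S^2$. Let $\ell^W_0$ denote length in this metric, and put
\[\ell^W_n(\alpha)=\ell_0^W(g^n\circ\alpha),\qquad \ell_n=\ell_n^1.\]
This extends the earlier definition of $\ell_n$, and $\ell_n\le\ell^W_n\le W\ell_n$.

Each $n$-stripe has an \emph{inverse branch} of level $n$. This is a continuous map $\iota\colon\Sigma\to\Sigma$ with $g^n\circ\Pi\circ\iota=\Pi$ that maps the open strip homeomorphically onto the lift of the stripe. It is unique up to precomposition with deck translations.

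Precomposing $\iota$ with $(s,t)\mapsto(-s,1-t)$ if necessary, we obtain a \emph{chart} $\chi$ of the stripe in which the side $t=0$ faces $T_0$. Then $\chi(s+k^n,t)=\chi(s,t)+(1,0)$, and in this chart $\ell_n^W$ is measured by $|ds|+W|dt|$. The oscillation of a function means its supremum minus its infimum.

\begin{lem}\label{straight}
There is a constant $C_1$ such that, for every $n$ and every chart $\chi$ of an $n$-stripe, the function $x(\chi(s,t))-s/k^n$ has oscillation at most $C_1$ on $\Sigma$.
\end{lem}

\begin{proof}
Let $o_n$ be the largest of these oscillations at level $n$. The functions are continuous and periodic, so $o_n$ is finite. Up to a deck translation, an inverse branch of level $n$ has the form $\iota_1\circ\iota'$, where $\iota_1$ has level $1$ and $\iota'$ has level $n-1$. Hence $o_n\le o_1+o_{n-1}/k$, and $o_n\le2o_1$.
\end{proof}

\section{Shortcuts and the Upper Bound for $D_n$}\label{upper}
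\noindent
In this section and the next, $f$ is an expanding Thurston map with a striped model $g$ for which $\theta<1$. We put $\kappa=2\log k\cdot\log(1/\theta)$. A Lebesgue number for the cover by $0$-flowers gives
\begin{equation}\label{sizelength}
|\alpha|_n\le C(1+\ell_n(\alpha)).
\end{equation}

Both bounds for $D_n$ divide the levels into blocks of increasing size. Put
\[K_i=\left\lceil\frac{i\log(1/\theta)}{\log k}\right\rceil,\qquad n_N=K_1+\dots+K_N,\qquad n_0=0.\]
Then
\begin{equation}\label{blocks}
\theta^{-i}\le k^{K_i}\le k\,\theta^{-i},
\end{equation}
and $n_N=N^2\log(1/\theta)/(2\log k)+O(N)$. Consequently, for large $n$,
\begin{equation}\label{schedule}
N\asymp\sqrt n\quad\text{and}\quad\theta^N\asymp e^{-\sqrt{\kappa n}}\qquad\text{whenever }n_{N-1}\le n\le n_{N+1}.
\end{equation}

For $u,u'\in\Sigma$, let $\rho_n(u,u')$ be the infimum of $\ell_n(\Pi\circ\alpha)$ over all paths $\alpha$ in $\Sigma$ from $u$ to $u'$. This distance is invariant under deck translations. Every inverse branch $\iota$ of level $j$ satisfies
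\begin{equation}\label{branch}
\rho_{n+j}(\iota(u),\iota(u'))\le\rho_n(u,u').
\end{equation}

\begin{lem}\label{hop}
For any two points $u,u'\in\Pi^{-1}(g^{-1}(T))$ there is a constant $C$ such that $\rho_{n+1}(u,u')\le C(n+1)k^n$ for all $n\ge0$.
\end{lem}

\begin{proof}
Put $V_n=\rho_n((0,0),(0,1))$. By \eqref{branch}, each $1$-stripe has fixed points on its two sides whose $\rho_{n+1}$-distance is at most $V_n$. Each component of $g^{-1}(T)$ has a connected lift in $\Sigma$, and along it $\ell_{n+1}=k^n\ell_1$. We can go from $u$ to $u'$ by at most $k$ such crossings and finitely many fixed paths in these lifts. Hence
\[\rho_{n+1}(u,u')\le kV_n+Ck^n.\]
Taking $u=(0,0)$ and $u'=(0,1)$ gives $V_n\le C(n+1)k^n$, and the lemma follows.
\end{proof}

Let $Q$ consist of $P$ and the points of $T$ whose valence is not $2$. By \eqref{valence}, $g(Q)\subset Q$. Call the points of $\Pi^{-1}(Q)\subset\partial\Sigma$ \emph{nodes}, and the intervals between consecutive nodes \emph{edges}. For an edge $e$, let $|e|$ be its length and let $\rho_n(\partial e)$ be the distance between its endpoints. There are finitely many edges up to translation. Put
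\[\eta_n=\max_e\frac{\rho_n(\partial e)}{k^n|e|},\]
so that $\eta_0\le1$.

\begin{lem}\label{recursion}
There is a constant $C$ such that for all $n\ge0$ and $K\ge1$,
\[\eta_{n+K}\le\theta\eta_n+C(n+1)k^{-K}.\]
\end{lem}

\begin{proof}
Take a $1$-wall whose cycle has $\ell_1$-length $\theta k$. The cycle lifts to a periodic line in $\Sigma$. This line is a concatenation of arcs $\iota(e)$, where $e$ is an edge and $\iota$ is an inverse branch of level $1$. Over one period the lengths $|e|$ add up to $\theta k$. If $w$ is an endpoint of one of these arcs, then \eqref{branch} gives
\[\rho_{n+1}(w,w+(1,0))\le\theta\eta_nk^{n+1}.\]

Let $u,u'$ be nodes on the same boundary line, with $u'$ to the right of $u$. Translate them so that $0\le x(u)<1$, and put $r=\lfloor|u-u'|\rfloor$. Go from $u$ to $w$, then to $w+(r,0)$, then to $u'$. Up to translation, the first and last steps involve only finitely many pairs of points. Lemma~\ref{hop} therefore gives
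\begin{equation}\label{longedge}
\rho_{n+1}(u,u')\le\theta\eta_nk^{n+1}|u-u'|+C(n+1)k^n,
\end{equation}
with $C$ independent of $u$ and $u'$.

Now let $e$ be an edge in $\R\times\{i\}$. Let $\iota$ be an inverse branch for the $(K-1)$-stripe adjacent to $T_i$. By (S3), it maps one boundary line of $\Sigma$ onto $\R\times\{i\}$ and divides lengths by $k^{K-1}$. Since $g(Q)\subset Q$, the endpoints of $e$ are $\iota(u)$ and $\iota(u')$ for nodes $u,u'$ on that line with $|u-u'|=k^{K-1}|e|$. By \eqref{branch} and \eqref{longedge},
\[\rho_{n+K}(\partial e)\le\theta\eta_nk^{n+K}|e|+C(n+1)k^n.\]
Divide by $k^{n+K}|e|$.
\end{proof}

\begin{pro}\label{upperbound}
We have $D_n\le Cn^{3/2}k^ne^{-\sqrt{\kappa n}}$ for $n\ge1$.
\end{pro}

\begin{proof}
Let $n$ be large, and choose $N$ with $n_N\le n<n_{N+1}$. Apply Lemma~\ref{recursion} successively with the steps $K_1,\dots,K_{N-1}$ and $K_N+n-n_N$. By \eqref{blocks}, the error term at the $i$-th step is at most $Cn\theta^i$. Hence
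\[\eta_n\le\theta^N(1+CnN).\]
Concatenating nearly optimal paths for the edges in one period of $\R\times\{0\}$ gives a path of $\ell_n$-length at most $k^n\eta_n+1$. Its projection passes through all of $P\cap T_0$, so it is large. The claim follows from Lemma~\ref{transfer}(b), \eqref{sizelength} and \eqref{schedule}.
\end{proof}

\section{Straightening and the Lower Bound for $D_n$}\label{lower}
\noindent
We now show that a block of $K$ levels saves at most one factor $\theta$, provided that transversal movement has weight at least of order $k^K$.

\begin{lem}\label{phi}
There is a constant $C_0$ with the following property. For every $K\ge1$ there is a continuous map $\phi\colon\Sigma\to\Sigma$ that commutes with the deck translation, fixes $\partial\Sigma$ pointwise, and moves points by at most $C_0$ in the norm $|dx|+|dy|$. The induced map of $\S^2$, also denoted by $\phi$, satisfies
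\[\ell_0^W(\phi\circ\alpha)\le\frac{\ell_K^{W'}(\alpha)}{\theta k^K}\]
for all paths $\alpha$ and all $W,W'\ge1$ with $W'\ge\theta(W+C_0k^K)$.
\end{lem}

\begin{proof}
Put $m=k^K$. We first define a function $\xi$ on $\Pi^{-1}(g^{-K}(T))$. On $\partial\Sigma$ let $\xi=x$. The lift of a $K$-wall is a periodic line, possibly with finite trees attached. On this line, let $\xi$ be an affine function of $\ell_K$-arclength that increases by $1$ over each period and agrees with $x$ at some point. Extend $\xi$ to be constant on each attached tree.

Let $\chi$ be a chart of the $j$-th $K$-stripe, counted from $T_0$, and put
\[a(s)=\xi(\chi(s,0)),\qquad b(s)=\xi(\chi(s,1)).\]
A side of the stripe that lies on a wall follows the periodic line monotonically, with detours around attached trees. A side on $\partial\Sigma$ follows it at speed $1/m$. Thus $a$ and $b$ are nondecreasing and increase by $1$ when $s$ increases by $m$. By Lemma~\ref{walls}(a), they are Lipschitz with constant $1/(\theta m)$.

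In particular, $a(s)-s/m$ and $b(s)-s/m$ have oscillation at most $1$. By Lemma~\ref{straight}, $\xi-x$ has oscillation at most $C_1+1$ along each side of the stripe. It also vanishes somewhere on each side. A second use of Lemma~\ref{straight} gives
\begin{equation}\label{close}
|a(s)-x(\chi(s,t))|\le2C_1+1,\qquad|b(s)-x(\chi(s,t))|\le2C_1+1
\end{equation}
for all $s$ and $t$. Put $C_0=4C_1+2$, and define
\[\phi(\chi(s,t))=\Big((1-t)a(s)+t\,b(s),\ \frac{j-1+t}{m}\Big).\]
These formulas agree on the walls. They define a continuous map that commutes with the deck translation and fixes $\partial\Sigma$. By \eqref{close}, it moves points by at most $C_0$.

Consider the norm $|dx|+W|dy|$ on the target. The derivative of $\phi\circ\chi$ in $s$ has norm at most $1/(\theta m)$. The derivative in $t$ is $(b-a,1/m)$, and its norm is at most
\[C_0+W/m\le W'/(\theta m).\]
Hence $\phi\circ\chi$ is $1/(\theta m)$-Lipschitz for the norm $|ds|+W'|dt|$ on the source. The path metric of $\ell_K^{W'}$ is obtained by gluing these finitely many flat closed stripes, so the same bound holds globally.
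\end{proof}

For $j\ge0$, define $\phi^{[j]}\colon\S^2\to\S^2$ on each closed $j$-stripe by
\[\phi^{[j]}\circ\Pi\circ\iota=\Pi\circ\iota\circ\phi,\]
where $\iota$ is an inverse branch of that stripe. This map is continuous, fixes $g^{-j}(T)$, and satisfies $g^j\circ\phi^{[j]}=\phi\circ g^j$. For $W,W'$ as in Lemma~\ref{phi}, it follows that
\begin{equation}\label{lifted}
\ell_j^W(\phi^{[j]}\circ\alpha)\le\frac{\ell^{W'}_{j+K}(\alpha)}{\theta k^K}.
\end{equation}
The image under $\Pi\circ\iota$ of the segment from $u$ to $\phi(u)$ has $\ell_j$-length at most $C_0$. By \eqref{sizelength} and Lemma~\ref{transfer}(a),
\begin{equation}\label{move}
\varrho\big(h(z),h(\phi^{[j]}(z))\big)\le C\Lambda^{-j}
\end{equation}
for all $z$, with $C$ independent of $j$ and $K$.

\begin{pro}\label{lowerbound}
We have $D_n\ge c\,n^{-1/2}k^ne^{-\sqrt{\kappa n}}$ for $n\ge1$.
\end{pro}

\begin{proof}
By (F4), we may take $\mathcal C$ to be polygonal in the flat coordinates. Then any two points of a $0$-tile are joined within it by a path of bounded $\ell_0$-length. So for every $n$-tile $X$, any two points of $h_n^{-1}(X)$ are joined by a path of bounded $\ell_n$-length.

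Sets that join opposite sides of $\mathcal C$ have $\varrho$-diameter at least some $\delta>0$. A minimal collection of $n$-tiles therefore yields a path $\alpha$, with endpoints $z$ and $z'$, such that
\begin{equation}\label{alpha}
\ell_n(\alpha)\le CD_n,\qquad\varrho(h_n(z),h_n(z'))\ge\delta.
\end{equation}

Let $j$ be a constant to be chosen below, and let $n>j$. Choose $N$ with $n_{N-1}<n-j\le n_N$. Put $j_i=n-n_i$ for $0\le i<N$, and $j_N=j$. Then $K_i'=j_{i-1}-j_i$ satisfies $1\le K_i'\le K_i$. Define weights
\[W_i=\theta^{-i}\big(1+C_0k(N-i)\big)\ge1\qquad(0\le i\le N).\]
By \eqref{blocks}, we have $W_{i-1}\ge\theta(W_i+C_0k^{K_i'})$.

Let $\phi_i$ be the map of Lemma~\ref{phi} for $K=K_i'$, and put
\[\Phi=\phi_N^{[j_N]}\circ\dots\circ\phi_1^{[j_1]}.\]
Applying \eqref{lifted} $N$ times gives
\begin{equation}\label{contract}
\ell_j(\Phi\circ\alpha)\le\theta^{-N}k^{j-n}\,\ell_n^{W_0}(\alpha)\le CN\theta^{-N}k^{j-n}D_n.
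\end{equation}

The integers $j_i$ are distinct and at least $j$. Summing \eqref{move}, we see that $h\circ\Phi$ and $h$ differ by at most $C\Lambda^{-j}$. Together with \eqref{alpha}, \eqref{sizelength} and Lemma~\ref{transfer}(a), this gives
\[\delta\le C\Lambda^{-j}\big(1+\ell_j(\Phi\circ\alpha)\big),\]
where $C$ depends on neither $j$ nor $n$. Fix $j$ so that $C\Lambda^{-j}\le\delta/2$. Then $\ell_j(\Phi\circ\alpha)\ge1$, and \eqref{contract} yields $D_n\ge c\,k^n\theta^N/N$. Now apply \eqref{schedule} to $n-j$.
\end{proof}

\section{The Rational and Latt\`es-type Cases}
\noindent
We turn to the classification, beginning with maps that have a rational model. Such a model may have a nonempty Fatou set.

\begin{pro}\label{rational}
Let $f$ be an expanding Thurston map of degree $d$ that is Thurston equivalent to a rational map $R$. If $R$ is not a Latt\`es map, then $\Lambda_0(f)<\sqrt d$.
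\end{pro}

\begin{proof}
Identify $\S^2$ with $\widehat\C$ so that $R$ is a model of $f$. Let $P^\infty$ be the union of the periodic cycles that contain critical points.

We use the standard orbifold uniformization (see \cite[Section 19]{Mil}). It is a branched covering $\Theta\colon\mathbb X\to\widehat\C\setminus P^\infty$, where $\mathbb X$ is the hyperbolic disk or the Euclidean plane. Write the metric of $\mathbb X$ as $\lambda(w)|dw|$, so that $\log\lambda$ is subharmonic. It descends to a metric $\omega$ with area measure $\Omega$. All derivatives below are measured in $\omega$. The inverse branches of $R^n$ lift to holomorphic maps $G_1,\dots,G_{d^n}\colon\mathbb X\to\mathbb X$ with $R^n\circ\Theta\circ G_i=\Theta$.

Remove from $\widehat\C$ a small open B\"ottcher disk about each point of $P^\infty$, with closure in the $0$-flower of that point. We do this so that the remaining compact set $E$ satisfies $R^{-1}(E)\subset E$. Removing smaller disks gives a compact neighborhood $E'$ of $E$ with $R^{-1}(E')\subset E'$. If $P^\infty$ is empty, then $E=E'=\widehat\C$.

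For $z\notin P$ put
\[u_n(z)=\sum_{R^n(\zeta)=z}\|DR^n(\zeta)\|^{-1},\qquad a_n=\sup_{E\setminus P}u_n.\]
The chain rule gives $a_{n+m}\le a_na_m$. The function
\[\lambda\cdot(u_n\circ\Theta)=\sum_i(\lambda\circ G_i)\,|G_i'|\]
is subharmonic, since each summand has a subharmonic logarithm. Apply the sub-mean-value inequality on finitely many disks in $\mathbb X$ and then change variables. This gives
\begin{equation}\label{submean}
a_n\le C\int_{E'}u_n\,d\Omega=C\int_{R^{-n}(E')}\|DR^n\|\,d\Omega.
\end{equation}

Let $\mu$ be the measure of maximal entropy of $R$. It is ergodic, and the preimages of nonexceptional points equidistribute to it \cite{Lyu}. Hence the measures
\[\mu_n=d^{-n}\|DR^n\|^2\,\Omega|_{R^{-n}(E')},\]
which have total mass $\Omega(E')$, converge weakly to $\Omega(E')\mu$. By Zdunik's theorem \cite{Zdu}, $\mu$ is not absolutely continuous with respect to area. Preimages of sets of area zero have area zero, so ergodicity shows that $\mu$ is singular.

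Given $\epsilon>0$, choose an open set $O$ with $\mu(O)=1$ and $\Omega(O\cap E')<\epsilon$. Then $\mu_n(\widehat\C\setminus O)\to0$. The Cauchy--Schwarz inequality, on $O$ and on its complement, gives
\[\limsup_{n\to\infty}\,d^{-n/2}\int_{R^{-n}(E')}\|DR^n\|\,d\Omega\le\big(\epsilon\,\Omega(E')\big)^{1/2}.\]
By \eqref{submean}, $a_n=o(d^{n/2})$. Submultiplicativity now gives $a_n\le C\beta^n$ for some $\beta\in(1,\sqrt d)$. Writing $b_n$ for the function equal to $\|DR^n\|$ on $R^{-n}(E)$ and to $0$ elsewhere, we obtain
\begin{equation}\label{integral}
\int b_n\,d\Omega=\int_Eu_n\,d\Omega\le C\beta^n.
\end{equation}

It remains to find a large path. Collapse the closure of each removed disk to a point. A Lebesgue number on the resulting sphere shows that a path lies in a $0$-flower if its part in $E$ has sufficiently small $\omega$-length. Therefore
\[|\alpha|_n\le C\Big(1+\int_\alpha b_n\,d\omega\Big).\]
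Choose two points of $P$ and disjoint small round annuli centered at them. Foliate each annulus by circles. Choose also a smooth rectangle in $\widehat\C\setminus P$, foliated by arcs that cross both annuli. By Fubini's theorem and \eqref{integral}, each of the three families has a member on which the integral of $b_n$ is at most $C\beta^n$.

The union of these three curves is connected, and some path $\alpha$ traverses it at most twice. A Jordan domain containing $\alpha$ contains one side of each circle, and hence two points of $P$. So $\alpha$ is large, and Lemma~\ref{transfer}(b) gives $D_n\le C\beta^n$.
\end{proof}

The next statement collects known results.

\begin{pro}\label{parabolic}
Latt\`es maps satisfy $D_n\asymp d^{n/2}$. An expanding Thurston map $f$ of signature $(2,2,2,2)$ is of Latt\`es type, and its linear part $L$ determines its behavior as follows.
\begin{enumerate}
\item[(a)] If the eigenvalues have different moduli, then $\Lambda_0(f)<\sqrt d$.
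\item[(b)] If $L$ is not diagonalizable over $\C$, then $D_n\asymp d^{n/2}/n$ and $d$ is a perfect square.
\item[(c)] Otherwise $f$ is topologically conjugate to a Latt\`es map.
\end{enumerate}
\end{pro}

\begin{proof}
The first assertion is in \cite{Yin}. An expanding Thurston map with parabolic orbifold is of Latt\`es type \cite[Theorem 1.2]{BM20}. For signature $(2,2,2,2)$, Yin \cite[Section 5]{Yin} proves $D_n\asymp\|L^{-n}\|^{-1}$. Since $\det L=d$, this gives (a) and the estimate in (b). In case (b) the double eigenvalue is a rational algebraic integer whose square is $d$.

In case (c), $L$ is scalar or has nonreal eigenvalues. It is then complex linear for some complex structure on $\R^2$. The deck group consists of translations and half-turns, which are holomorphic for this structure.
\end{proof}

\section{The Obstructed Case}
\noindent
Let $F$ be a Thurston map, and let $Z\supset\post(F)$ be a finite set with $F(Z)\subset Z$ and $\#Z\ge3$. A Jordan curve in $\S^2\setminus Z$ is \emph{essential} if each side contains at least two points of $Z$. A \emph{multicurve} $\Gamma$ is a nonempty finite family of disjoint essential curves, no two homotopic in $\S^2\setminus Z$. For $t\in\R$ define a matrix indexed by $\Gamma$,
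\[M_t(\gamma,\gamma')=\sum_\beta\deg(F|\beta)^t,\]
where $\beta$ runs over the components of $F^{-1}(\gamma)$ homotopic to $\gamma'$.

We call $\Gamma$ an \emph{obstruction} if $M_{-1}$ has spectral radius at least $1$. Every obstruction contains an \emph{irreducible} one, meaning one whose matrix is irreducible. Unless stated otherwise, $Z=\post(F)$. We use Thurston's theorem \cite{DH93} in its marked form \cite{BCT}.

\begin{thm}[Thurston]\label{thurston}
Suppose that $F$ does not have signature $(2,2,2,2)$ and that $(F,Z)$ has no obstruction. Then there are a rational map $q$ and homeomorphisms $\psi_0,\psi_1\colon\S^2\to\widehat\C$, isotopic relative to $Z$, with $\psi_0\circ F=q\circ\psi_1$.
\end{thm}

\begin{lem}\label{onecurve}
Let $f$ be an expanding Thurston map of degree $d$ with $\Lambda_0(f)\ge\sqrt d$. Let $\Gamma$ be an irreducible obstruction for a model $g$ of $f$. Then $d=k^2$ for an integer $k$, and $\Gamma$ consists of one curve $\gamma$. Moreover, $g^{-1}(\gamma)$ has $k$ components, each homotopic to $\gamma$ and mapped with degree $k$.
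\end{lem}

\begin{proof}
Let $\gamma\in\Gamma$, and let $\beta$ be an essential component of $g^{-n}(\gamma)$. Then $\beta$ is large and $|\beta|_n\le C\deg(g^n|\beta)$. By Lemma~\ref{transfer}(b),
\begin{equation}\label{degree}
\deg(g^n|\beta)\ge cD_n.
\end{equation}

The $\gamma$-th row sum of $M_t^n$ is the sum of $\deg(g^n|\beta)^t$ over a set of essential components of $g^{-n}(\gamma)$, and this set does not depend on $t$. By the Perron--Frobenius theorem, the row sums of $M_{-1}^n$ have a positive lower bound. From \eqref{degree} we conclude that $g^{-n}(\gamma)$ has at least $cD_n$ components, and that the row sums of $M_1^n$ are at least $cD_n^2$.

Thus $M_1$ has spectral radius at least $\Lambda_0(f)^2\ge d$. It is irreducible and its row sums are at most $d$, so they all equal $d$. This means that every component of $g^{-1}(\Gamma)$ is homotopic to a member of $\Gamma$. Up to isotopy, $g^{-n}(\Gamma)$ therefore consists of one or more parallel copies of each member of $\Gamma$.

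Suppose that a component $U$ of $\S^2\setminus\Gamma$ has at least three boundary curves. Then so does every component of $g^{-n}(U)$. In each parallel family, only the outermost curves can bound such a region. Hence $g^{-n}(\partial U)$ has at most $2\#\Gamma$ components, which is impossible since $D_n\to\infty$. So all complementary regions of $\Gamma$ are disks or annuli, and the same holds for $g^{-n}(\Gamma)$.

Suppose that a component $U$ of $\S^2\setminus\Gamma$ is an annulus. Its boundary curves are not homotopic, so it contains a point of $P$. This point is a critical value of some $g^n$. By the Riemann--Hurwitz formula, some component of $g^{-n}(U)$ has negative Euler characteristic, a contradiction. Hence all regions are disks and $\Gamma=\{\gamma\}$.

Let $k_1\le\dots\le k_m$ be the degrees on the components of $g^{-1}(\gamma)$. Lifting repeatedly with degree $k_1$ and using \eqref{degree}, we get $k_1\ge\Lambda_0(f)\ge\sqrt d$. The obstruction condition $\sum1/k_i\ge1$ gives $m\ge k_1$. Therefore
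\[d=\sum_ik_i\ge mk_1\ge k_1^2\ge d,\]
and equality holds throughout.
\end{proof}

\begin{pro}\label{structure}
An expanding Thurston map $f$ of degree $d$ that has an obstruction and satisfies $\Lambda_0(f)\ge\sqrt d$ has a striped model.
\end{pro}

\begin{proof}
\emph{Step 1: two disks.}
Take $\gamma$ and $k$ from Lemma~\ref{onecurve}. The complement of a thin open annulus around $\gamma$ consists of closed disks $B_0$ and $B_1$, whose interiors contain $P$. The annulus pulls back to $k$ annuli parallel to it. So $f^{-1}(B_0\cup B_1)$ consists of $k-1$ annuli and two disks, and these disks are isotopic to $B_0$ and $B_1$ relative to $P$.

Passing to a model $g$, we may assume that $B_0$ and $B_1$ are themselves components of $g^{-1}(B_0\cup B_1)$. Each is mapped onto $B_0$ or $B_1$ with degree $k$.

Choose one disk from each periodic cycle of this action on $\{B_0,B_1\}$. Let $B$ be a chosen disk and let $r\in\{1,2\}$ be its period. Collapse $\partial B$ to a point $\infty$. Then $g^r|B$ induces a Thurston map $F$ of degree $k^r$ with $F^{-1}(\infty)=\{\infty\}$. Mark the set $Z=(P\cap B)\cup\{\infty\}$.

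\emph{Step 2: the return map is a polynomial.}
Suppose that $(F,Z)$ has an obstruction. Its curves lie in $B$, and each separates the points of $P\cap B$. They form an obstruction for $g^r$ as well. By Lemma~\ref{onecurve}, applied to $f^r$, one of them, say $\gamma'$, is homotopic to every component of $g^{-r}(\gamma')$. But $g^r|B$ has degree $k^r<d^r$, so some component of $g^{-r}(\gamma')$ is disjoint from $B$. That component does not separate $P\cap B$, a contradiction.

Theorem~\ref{thurston} now gives $\psi_0\circ F=q\circ\psi_1$. Normalizing $\psi_0(\infty)=\infty$ makes $q$ a postcritically finite polynomial of degree $k^r$. Isotopy lifting gives homeomorphisms $\psi_n$ that agree with $\psi_0$ on $Z$ and satisfy $\psi_0\circ F^n=q^n\circ\psi_n$.

\emph{Step 3: its Julia set is a tree.}
Let $\mathcal H$ be the Hubbard tree spanned by $\psi_0(P\cap B)$ and the finite critical points of $q$ (see \cite{Poi}). This is a finite tree in the filled Julia set, and $q$ maps each of its edges homeomorphically onto a union of edges. For edges $e',e$, let $G(e',e)$ be the number of preimages of the interior of $e'$ that lie in $e$. The row sums of $G$ are at most $k^r$.

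Let $s_n$ be the sum of the entries of $G^n$. Then $\mathcal H$ consists of $s_n$ arcs, each mapped by $q^n$ homeomorphically onto an edge. Take the arc in $\mathcal H$ between two points of $\psi_0(P\cap B)$. Its preimage $\alpha$ under $\psi_n$ is large and satisfies $|\alpha|_{rn}\le Cs_n$. By Lemma~\ref{transfer}(b), the spectral radius of $G$ is at least $\Lambda_0(f)^r\ge k^r$.

Some irreducible diagonal block of $G$ therefore has all its row sums equal to $k^r$. The union $\mathcal H'$ of the closed edges in this block satisfies $q^{-1}(\mathcal H')\subset\mathcal H'$. An infinite closed backward invariant set contains the Julia set $J$, so $J\subset\mathcal H$. Then $J$ does not separate the plane, and the filled Julia set equals $J$. Hence
\[\mathcal H=J=q^{-1}(\mathcal H).\]
The measure of maximal entropy of $q$ has no atoms, has support $J$, and has Jacobian $k^r$. Half of this measure defines a path metric on $\mathcal H$ of total length $1/2$, in which $q$ multiplies lengths by $k^r$.

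\emph{Step 4: the two trees.}
Put $T_B=\psi_0^{-1}(\mathcal H)$, a tree containing $P\cap B$. By the isotopy extension theorem \cite{EK}, some homeomorphism $\psi$ of $\S^2$ agrees with $\psi_1^{-1}\circ\psi_0$ on $T_B$, is supported in the interior of $B$, and is isotopic to the identity relative to $P$. Replace $g$ by $g\circ\psi$. Then
\[g^{-r}(T_B)\cap B=T_B,\]
and $g^r|T_B$ is conjugate to $q|\mathcal H$. Do this for each chosen disk, and transfer the path metric from $\mathcal H$ to $T_B$.

If a disk $B'$ was not chosen, then $g$ maps it onto the chosen disk $B$. Put $T_{B'}=g^{-1}(T_B)\cap B'$. This set contains $P\cap B'$. It is a tree, because $g\colon B'\to B$ is a branched covering of disks with all critical values in $T_B$. Give it the path metric for which $g\colon T_{B'}\to T_B$ multiplies lengths by $k$. Its total length is $1/2$. If $g$ exchanges the disks, then $g\colon T_B\to T_{B'}$ also multiplies lengths by $k$.

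The trees $T_i=T_{B_i}$ satisfy (S1) and (S3). Their complement $A$ is an annulus with core $\gamma$ and contains no critical values. So the components of $g^{-1}(A)$ correspond to those of $g^{-1}(\gamma)$, and (S2) follows from Lemma~\ref{onecurve}.
\end{proof}

\section{Conclusion}
\noindent
We can now assemble the classification.

\begin{thm}\label{main}
Every expanding Thurston map belongs to exactly one of the cases {\rm (I)--(IV)} of Theorem~\ref{main0}, and $D_n$ grows as stated there. All four cases occur. Maps in the first three cases have no periodic critical points.
\end{thm}

\begin{proof}
The growth estimates in (I) and (II) follow from Proposition~\ref{parabolic}. Here we use that a Latt\`es-type map of signature other than $(2,2,2,2)$ has a linear part commuting with a rotation of order at least $3$, which is therefore diagonalizable. In case (III), Lemma~\ref{walls}(c) gives $\theta<1$, and Propositions~\ref{upperbound} and~\ref{lowerbound} give the estimate. These growth rates are mutually exclusive, and each implies $\Lambda_0(f)=\sqrt d$. So at most one case holds.

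Suppose that (IV) fails.
\begin{itemize}
\item If $f$ has signature $(2,2,2,2)$, Proposition~\ref{parabolic} gives (I) or (II).
\item If $f$ is Thurston equivalent to a rational map, that map is a Latt\`es map by Proposition~\ref{rational}. Latt\`es maps are expanding, so (F5) gives (I).
\item Otherwise Theorem~\ref{thurston} provides an obstruction. Then $\#P\ge4$, so the orbifold is hyperbolic, and Proposition~\ref{structure} gives (III).
\end{itemize}

Latt\`es-type maps have no periodic critical points \cite[Proposition 3.5]{BM17}. By Lemma~\ref{walls}(b), neither do maps equivalent to striped maps.

On the square pillow, the matrices
\[\begin{pmatrix}2&0\\0&2\end{pmatrix},\qquad\begin{pmatrix}2&1\\0&2\end{pmatrix},\qquad\begin{pmatrix}2&0\\0&3\end{pmatrix}\]
induce maps in cases (I), (II) and (IV), respectively. The maps $f_k$ of Example~\ref{slit} belong to case (III).
\end{proof}

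\begin{proof}[Proof of Corollary~\ref{cor1}]
The sequence $nD_n/d^{n/2}$ tends to infinity in case (I), is bounded in case (II), and tends to zero in cases (III) and (IV). In cases (II) and (III) the degree is a perfect square.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The hypothesis excludes (III) and (IV), so the orbifold is parabolic and the map is of Latt\`es type. For the maps $f_k$ of Example~\ref{slit} we have
\[\kappa=2\log k\cdot\log\frac{k}{k-1},\]
which tends to zero as $k\to\infty$. Choose $k$ with $\sqrt\kappa<\epsilon$.
\end{proof}

\end{document}
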